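# ON THE COVERAGE OF THE LINDSTROM–MADDEN CONFIDENCE INTERVAL FOR THE RELIABILITY OF A SERIES SYSTEM

Claude

*Autonomous unpublished manuscript*

The Lindstrom–Madden method computes a lower confidence limit for a product of binomial parameters as if all the data came from one binomial sample. A published argument for its validity was refuted by Harris and Soms, whose computations nevertheless suggested that the method is valid at the levels used in practice. We prove that it is. For any number of components and any sample sizes, the coverage probability is at least $1-\alpha$ whenever $\alpha\le e^{-19/12}\approx0.205$. The proof compares the interval with the smallest one-sided interval under the same ordering of the sample space, and shows that the two coincide when the equivalent number of successes is an integer. The coverage statement fails for every $\alpha$ above a constant close to $0.479$. A limit that is valid at all levels is also obtained, and the result is extended to systems with repeated components.

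**1. Introduction.** Consider $k$ independent components connected in series. Component $i$ works with probability $p_i$. It is tested $n_i$ times, and $X_i\sim Bin(n_i,1-p_i)$ failures are observed. The system reliability and its maximum likelihood estimator are

$$R=\prod_{i=1}^k p_i,\qquad \hat R=\hat R(X)=\prod_{i=1}^k\Big(1-\frac{X_i}{n_i}\Big).$$

We want an interval $[L(X),1]$ for $R$ such that

$$P_p(L(X)\le R)\ge1-\alpha\qquad\forall p\in[0,1]^k. \tag{1}$$

Let $n=\min_i n_i$, and let $B(a,b)$ denote a beta random variable. For $0<s\le n$, let $\ell(s)$ be the $\alpha$ quantile of $B(s,n-s+1)$, and put $\ell(0)=0$. For integer $s$, this is the Clopper–Pearson limit for $s$ successes in $n$ trials. The Lindstrom–Madden interval [Lloyd and Lipow (1962)] is

$$[\ell(n\hat R),1]. \tag{2}$$

It is a standard tool in reliability because it needs only one beta quantile. Two questions arise:

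(i) Does (2) satisfy (1)?

(ii) How far is (2) from the best interval based on $\hat R$?

Sudakov (1974) stated a pair of inequalities, (5) below, that would answer both. Related results were given by Winterbottom (1974) and by Harris and Soms (1980). Harris and Soms (1991) then gave counterexamples to these results. They also reported numerical evidence that the results remain true at the levels likely to be used in practice. Special cases, such as an outcome with no failures, are known. To our knowledge, however, (1) has not been proved for (2) at any fixed $\alpha$ with arbitrary $k$ and $n_1,\dots,n_k$. We prove (1) and Sudakov's inequalities for all confidence levels of $79.5\%$ or more.

Our starting point is the construction in Wang (2010), which goes back to Buehler (1957). Once the sample points are ordered, there is a smallest one-sided interval that respects the ordering, whatever the nuisance parameters. A monotone interval is valid exactly when it contains the smallest one. The obstacle is that the smallest interval involves an optimization over $k-1$ nuisance parameters. Wang also builds orderings by adding one neighboring sample point at a time. We use orderings of this kind to remove the nuisance parameters.

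The probability measure that we attach to such an ordering is adapted from the chain measures of Vlassis and Thomas (2026), who proved Gaffke's conjecture on means of nonnegative variables. Our comparison of tails through the location of a mode follows an idea in Bock, Diaconis, Huffer and Perlman (1987) and Székely and Bakirov (2003).

Section 2 states the main result and shows that a restriction on $\alpha$ is needed. Section 3 bounds the probability of a set of sample points by the tail of a sum of exponential variables. Section 4 compares this sum with a single beta variable and completes the proof. Section 5 allows repeated components, and Section 6 lists what remains open. Throughout, $0<\alpha<1$, $\psi$ is the digamma function, and $E$, with or without indices or primes, denotes independent standard exponential variables. Expectation is written $\mathbb E$.

**2. The smallest interval and the Lindstrom–Madden interval.** Let $S=\prod_i\{0,\dots,n_i\}$ be the sample space, ordered by the value of $\hat R$.

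DEFINITION 1. For a possible value $r$ of $\hat R$, let $D_r=\{x\in S:\hat R(x)\ge r\}$ and

$$L_S(r)=\inf\{R(p):P_p(X\in D_r)>\alpha\}. \tag{3}$$

By Theorem 4 of Wang (2010), $[L_S(\hat R),1]$ satisfies (1), and it is contained in every interval that satisfies (1) and whose lower limit is a nondecreasing function of $\hat R$.

For $0<s\le n$, put

$$G_s=-\log B(s,n-s+1),\qquad \mu_s=\mathbb EG_s=\psi(n+1)-\psi(s),\qquad t_s=\mu_s+\frac7{12s}. \tag{4}$$

The density of $G_s$ is proportional to $e^{-su}(1-e^{-u})^{n-s}$ on $u>0$. Hence $G_s$ is stochastically decreasing in $s$, and $\ell$ is increasing. Also $t_s$ is decreasing in $s$.

THEOREM 1. *Assume $\alpha\le e^{-19/12}=0.2052\ldots$. For all $k$ and $n_1,\dots,n_k$:*

(a) *the interval (2) satisfies (1);*

(b) *for every possible value $r$ of $\hat R$,*

$$\ell(nr)\le L_S(r)\le\ell(\lceil nr\rceil). \tag{5}$$

REMARK 1. When $nr$ is an integer, (5) gives $L_S(r)=\ell(nr)$. The optimization in (3) is then solved by placing all the unreliability in the least tested component.

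REMARK 2. The proof shows that (5) holds at $r>0$ whenever $\alpha\le P(G_s>t_s)$, where $s=nr$. This probability is always at least $e^{-19/12}$, and it tends to $1/2$ as $s$ and $n-s$ tend to infinity.

The proof of Theorem 1 is given at the end of Section 4. We first show that it cannot extend to all $\alpha\le1/2$. Let $\gamma$ be Euler's constant and

$$H(\tau)=\log\tau+\gamma+e^\tau\int_\tau^\infty\frac{e^{-u}}u\,du.$$

This function increases from $0$ to $\infty$ on $(0,\infty)$. Let $\tau_1$ solve $H(\tau_1)=1$. Numerically, $e^{-\tau_1}\approx0.479$.

PROPOSITION 1. *If $\alpha>e^{-\tau_1}$, then (2) violates (1) for $k=2$ and some $n_1,n_2$.*

PROOF. Let $\tau=-\log\alpha<\tau_1$, and let $u_y$ be the upper $\alpha$ quantile of the gamma distribution with shape $1+y$ and scale 1. Then $u_0=\tau$, and implicit differentiation shows that the derivative of $u_y$ at $y=0$ is $H(\tau)<1$. So there are $y>0$, $\tau'\in(0,\tau)$ and $c\in(0,y)$ with $u_y<\tau'+c$.

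Take $n_1=n$, $n_2=n^2$, $p_1=e^{-\tau'/n}$ and $p_2=e^{-c/n}$, and let $n\to\infty$. Since $X_2/n\to c$ in probability, the event $\{X_1=0,\ X_2\le yn\}$ has probability tending to $e^{-\tau'}>\alpha$. On this event, $n\hat R\ge n-y$. Moreover,

$$-n\log\ell(n-y)\to u_y<\tau'+c=-n\log R.$$

So, for large $n$, the interval misses $R$ on this event. □

**3. An ordering on the failures.** Suppose all $p_i>0$. Give the $n_i$ units of type $i$ independent standard exponential lifetimes, and let $N_i(u)$ be the number that have failed by time $u$. Then $N_i$ is a pure birth process with rate $\rho_i(j)=n_i-j$ in state $j$. With $\tau_i=-\log p_i$, the vector $X$ has the distribution of $(N_1(\tau_1),\dots,N_k(\tau_k))$. The total time $t=\sum_i\tau_i=-\log R$ is the parameter of interest, and its division among the components is the nuisance parameter.

In this section the rates $\rho_i(j)$, $0\le j<n_i$, may be any positive numbers, and state $n_i$ is absorbing. For $x\in S$, let

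$$T_x=\sum_{i=1}^k\sum_{j<x_i}\frac{E_{ij}}{\rho_i(j)}.$$

Let $e_i$ be the $i$th unit vector.

DEFINITION 2. A *chain* is a sequence $\pi=(x^0,\dots,x^M)$ in $S$ from $x^0=0$ to $x^M=(n_1,\dots,n_k)$ in which each point is obtained from the preceding one by adding some $e_i$. A set $D\subset S$ is a *lower set* if $x\in D$ and $x'\le x$ coordinatewise imply $x'\in D$. Its *neighbor set* is

$$\partial D=\{x+e_i\in S:\ x\in D,\ x+e_i\notin D,\ 1\le i\le k\}.$$

THEOREM 2. *Let $D$ be a nonempty lower set such that $x_i<n_i$ for all $x\in D$ and all $i$. For independent $N_1,\dots,N_k$ and any $\tau_i\ge0$ with sum $t$,*

$$P\big((N_1(\tau_1),\dots,N_k(\tau_k))\in D\big)\le\max_{y\in\partial D}P(T_y>t). \tag{6}$$

REMARK 3. The right side of (6) is free of the nuisance parameter. It is the largest probability of being in $D$ at time $t$ when the failures are made to occur in an order fixed in advance.

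PROOF OF THEOREM 2. The case $t=0$ is trivial. Otherwise, run the processes one after another, the $i$th for time $\tau_i$. This gives a Markov process on $S$ during $[0,t]$. Let $h_\tau(x)$ be the probability that it ends in $D$ when started from $x$ at time $\tau$. Then $h_0(0)$ is the left side of (6), $h_t=1_D$, and $h_\tau(x)=0$ if some coordinate of $x$ is maximal. While process $i$ is running,

$$\partial_\tau h_\tau(x)=-\rho_i(x_i)\{h_\tau(x+e_i)-h_\tau(x)\}\qquad(x_i<n_i). \tag{7}$$

Let $F_x(\tau)=P(T_x\le\tau)$ and, for $x\ne0$, let $f_x$ be the density of $T_x$. If $z\to z'$ is a step with rate $\nu$, then $T_{z'}$ has the distribution of $T_z+E/\nu$, so

$$F_z-F_{z'}=f_{z'}/\nu. \tag{8}$$

For a chain $\pi$, set $F_{x^{M+1}}=0$ and define

$$\Phi_\pi(\tau)=\sum_{l=0}^M\{F_{x^l}(\tau)-F_{x^{l+1}}(\tau)\}h_\tau(x^l)=h_\tau(0)+\sum_{l=1}^MF_{x^l}(\tau)\{h_\tau(x^l)-h_\tau(x^{l-1})\}.$$

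Then $\Phi_\pi(0)=h_0(0)$, and $\Phi_\pi(t)=P(T_y>t)$, where $y\in\partial D$ is the first point of $\pi$ outside $D$. It suffices to show that the continuous function $\max_\pi\Phi_\pi$ is nondecreasing. For this, it is enough to show that at each $\tau\in(0,t)$ a maximizing chain has a nonnegative right derivative.

Fix such a $\tau$ and a maximizing $\pi$. Let $i$ be the running process, write $e=e_i$, and omit $\tau$ from the notation. By (8),

$$\Phi_\pi'=\sum_{z\to z'}f_{z'}\Big\{h(z')-h(z)+\frac{\partial_\tau h(z)}{\nu}\Big\}, \tag{9}$$

where the sum is over the steps of $\pi$ and $\nu$ is the rate of the step. Steps in direction $e$ contribute zero by (7). Steps with $z_i=n_i$ also contribute zero.

The remaining steps form maximal runs $z^0\to\cdots\to z^m$ on which the $i$th coordinate is constant. Each run is followed in $\pi$ by the step $z^m\to z^m+e$. Fix a run. Let $\rho=\rho_i(z^0_i)$, and let $\nu_l$ be the rate of $z^{l-1}\to z^l$. For $0\le l\le m$, let $\pi_l$ agree with $\pi$ except that it passes through

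$$z^0,\dots,z^l,\ z^l+e,\dots,z^m+e.$$

Thus $\pi_m=\pi$. The chains $\pi_l$ and $\pi_{l-1}$ differ at one point. With $z=z^{l-1}$ and $z'=z^l$, (8) gives

$$\begin{aligned}\Phi_{\pi_l}-\Phi_{\pi_{l-1}}&=(F_{z'}-F_{z'+e})\{h(z')-h(z)\}-(F_{z+e}-F_{z'+e})\{h(z+e)-h(z)\}\\&=\frac{f_{z'+e}}{\rho}\Big\{h(z')-h(z)-\frac{\rho}{\nu_l}[h(z+e)-h(z)]\Big\}.\end{aligned}$$

Put $\gamma_0=0$ and $\gamma_l=\rho f_{z^l}/f_{z^l+e}$ for $l\ge1$. The contribution of the run to (9) is

$$\sum_{l=1}^m\gamma_l(\Phi_{\pi_l}-\Phi_{\pi_{l-1}})=\sum_{l=1}^m(\gamma_l-\gamma_{l-1})(\Phi_\pi-\Phi_{\pi_{l-1}}).$$

Since $\pi$ is maximizing, this is nonnegative if $\gamma_l$ is nondecreasing in $l$.

For $l\ge1$, $f_{z^l}$ is log-concave, so $f_{z^l}(v-u)/f_{z^l}(v)$ is nondecreasing in $v>0$ for each $u>0$. Integrating against an exponential density in $u$ shows that $f_{z^{l+1}}/f_{z^l}$ is nondecreasing. Therefore $f_{z^l}(\tau-u)/f_{z^l}(\tau)$ is nonincreasing in $l$, and so is

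$$\frac1{\gamma_l}=\int_0^\infty e^{-\rho u}\,\frac{f_{z^l}(\tau-u)}{f_{z^l}(\tau)}\,du.\qquad\square$$

For $r>0$, the set $D_r$ satisfies the assumptions of Theorem 2. This yields a limit that needs no search over nuisance parameters.

COROLLARY 1. *Take $\rho_i(j)=n_i-j$. For $r>0$, let $L_C(r)$ be the least of the $\alpha$ quantiles of $e^{-T_y}$, $y\in\partial D_r$, and let $L_C(0)=0$. Then $L_C\le L_S$. Hence $[L_C(\hat R),1]$ satisfies (1) for every $\alpha$.*

PROOF. If $R<L_C(r)$, then $P_p(X\in D_r)\le\alpha$, by (6) when $R>0$ and trivially when $R=0$. Now apply (3). □

EXAMPLE 1. Let $n_1=2$, $n_2=3$ and $\alpha=0.1$. For $r=2/3$, we have $D_r=\{(0,0),(0,1)\}$. The maximum in (6) is attained by $T_y=E/2+E'/3$ and equals $3R^2-2R^3$. So $L_C(2/3)=0.196$. Table 1 gives the three limits for all $r>0$. They agree when $nr$ is an integer.

TABLE 1
*Lower 90% limits when $n_1=2$ and $n_2=3$*

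| $r$ | $nr$ | $\ell(nr)$ | $L_C(r)$ | $L_S(r)$ |
|---|---|---|---|---|
| 1 | 2 | 0.316 | 0.316 | 0.316 |
| 2/3 | 4/3 | 0.116 | 0.196 | 0.196 |
| 1/2 | 1 | 0.051 | 0.051 | 0.051 |
| 1/3 | 2/3 | 0.013 | 0.035 | 0.035 |
| 1/6 | 1/3 | 0.0003 | 0.018 | 0.021 |

**4. Comparison with a single beta variable.** In Theorem 3 and its proof, $n$ may be any positive real number. For $0<w<1$, let $\xi_w$ be exponential with rate $(1-w)/w$, so that $\mathbb Ee^{-\xi_w}=1-w$. All summands below are independent.

DEFINITION 3. Given $w_1,\dots,w_N\in(0,1)$, put

$$a_0=n,\qquad\theta_j=a_{j-1}w_j,\qquad a_j=a_{j-1}-\theta_j=a_{j-1}(1-w_j).$$

The sequence $w_1,\dots,w_N$ is *feasible* if $\theta_j\le1$ for all $j$.

THEOREM 3. *Let $w_1,\dots,w_N$ be feasible, and let $s=a_N$. Then*

$$P\Big(\frac{E_0}n+\sum_{j=1}^N\xi_{w_j}>t\Big)\le P(G_s>t)\qquad\forall t\ge t_s. \tag{10}$$

We shall replace the summands one at a time. Lemma 1 shows that each replacement increases the tail beyond the mode of an auxiliary variable. Lemmas 2 and 3 locate that mode.

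For $Z\ge0$, let $\tilde Z$ have the tilted distribution $e^{-z}P(Z\in dz)/\mathbb Ee^{-Z}$. Tilting acts on independent sums term by term. It turns $\xi_w$ into $wE$, $E/n$ into $E/(n+1)$, and $-\log B(a,c)$ into $-\log B(a+1,c)$. Call a density *smooth* if it vanishes on $(-\infty,0]$ and has a bounded continuous derivative on the real line. A sum of nonnegative variables has a smooth density if three of its terms are exponential.

LEMMA 1. *Let $U,U',Y,Z$ be independent and nonnegative. Suppose that, for some $c>0$ and all $\lambda=1+\sigma>1$,*

$$\mathbb Ee^{-\lambda U'}-\mathbb Ee^{-\lambda U}=c\lambda\sigma\,\mathbb Ee^{-\sigma Y}. \tag{11}$$

*Suppose also that $U$ and $U'$ have densities and that $A=\tilde Z+Y$ has a smooth unimodal density $f$ with mode $x_0$. Then $P(Z+U'>t)\ge P(Z+U>t)$ for $t\ge x_0$.*

PROOF. Let $\Delta(t)$ be the difference of the two probabilities, and let $c'=c\,\mathbb Ee^{-Z}$. By (11),

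$$\int_0^\infty e^{-\lambda t}\Delta(t)\,dt=-c'\sigma\,\mathbb Ee^{-\sigma A}=-c'\int_0^\infty e^{-\sigma t}f'(t)\,dt.$$

Hence $\Delta(t)=-c'e^tf'(t)$. □

Say that $A\ge0$ has *kernel* $q\ge0$ if

$$\mathbb Ee^{-\sigma A}=\exp\Big\{-\int_0^\infty(1-e^{-\sigma u})\frac{q(u)}u\,du\Big\},$$

and write $Q(u)=\int_u^\infty q$. Then $\mathbb EA=Q(0)$, and kernels add under independent sums. We use three known kernels:

- $vE$ has kernel $e^{-u/v}$.
- $-\log B(a,c)$ has kernel $ue^{-au}(1-e^{-cu})/(1-e^{-u})$.
- Any mixture of exponential distributions has a kernel $u\int_0^\infty e^{-\kappa u}\eta(\kappa)\,d\kappa$ with $0\le\eta\le1$ [Steutel (1970); see Sato (1999), Section 51].

LEMMA 2. *Suppose $A$ has an integrable kernel $q$ and a smooth unimodal density $f$ with mode $x_0$. If $Q\ge\beta q$ on $(0,\infty)$, then $x_0\le\mathbb EA-\beta$.*

PROOF. Differentiating the Laplace transform gives $xf(x)=\int_0^\infty q(u)f(x-u)\,du$. Differentiating this identity at $x_0$ gives $f(x_0)=\int_0^\infty q(u)f'(x_0-u)\,du$. Since $f'(x_0-u)\ge0$,

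$$(\mathbb EA-x_0)f(x_0)=\int_0^\infty q(u)\{f(x_0)-f(x_0-u)\}\,du=\int_0^\infty Q(u)f'(x_0-u)\,du\ge\beta f(x_0).\qquad\square$$

LEMMA 3. *Let $a>0$, $0<\theta<1$, $b=a+\theta$ and $w=\theta/b$. Then $-\log B(a,\theta)$ has the distribution of the mixture $\xi_W$ for some $W\in(0,1)$ with $\mathbb EW=w$. If $W^*$ has the distribution of $W$ reweighted by $(W-w)^2$, then*

$$w+\mathbb EW^*\le\min\Big\{\frac{2(1+\theta)}{3a},\,2\Big\}. \tag{12}$$

PROOF. Write $(x)_l=x(x+1)\cdots(x+l-1)$. The density of $-\log B(a,\theta)$ is proportional to

$$e^{-au}(1-e^{-u})^{\theta-1}=\sum_{l\ge0}\frac{(1-\theta)_l}{l!}e^{-(a+l)u}.$$

So we may take $W=W_l=1/(a+l+1)$ with probability proportional to $(1-\theta)_l/\{l!(a+l)\}$. Then $\mathbb EW=1-\mathbb EB(a,\theta)=w$.

Let $r_l=(2-\theta)_l/l!$. Taking differences in $l$ shows that

$$\sum_{i\le l}P(W=W_i)(W_i-w)=Cr_lW_l$$

for a constant $C>0$. Summation by parts therefore gives, for bounded $g$,

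$$\mathbb E(W-w)g(W)=C\sum_lr_lW_l\{g(W_l)-g(W_{l+1})\}.$$

Apply this to $g(v)=v-w$ and to $g(v)=v(v-w)$. With $z=a+l+1$ and $m_l=r_l/\{z^2(z+1)\}$, we obtain

$$w+\mathbb EW^*=\sum_lm_l\Big(\frac1z+\frac1{z+1}\Big)\Big/\sum_lm_l. \tag{13}$$

This is at most 2.

Next let $u_l=lr_l/\{z^2(z-1)\}$. Then $u_0=0$, $u_l\to0$, and

$$u_{l+1}-u_l=m_l\Big\{\frac b{z+1}+\frac{2a}{z-1}-(1+\theta)\Big\}.$$

So the $m_l$-weighted average of $b/(z+1)+2a/(z-1)$ is $1+\theta$. Since

$$\frac b{z+1}+\frac{2a}{z-1}\ge\frac{3a}2\Big(\frac1z+\frac1{z+1}\Big),$$

(12) follows from (13). □

PROOF OF THEOREM 3. Fix $t\ge t_s$, and put $w_0=1/(n+1)$. Concavity of $\psi$ and $\psi(a+1)-\psi(a)=1/a$ give

$$\psi(a+\theta)-\psi(a)\ge\theta/a\qquad(0\le\theta\le1). \tag{14}$$

Since $w_l\le\theta_l/a_l$, every feasible sequence satisfies

$$\sum_{l>j}w_l\le\psi(a_j)-\psi(s). \tag{15}$$

*Step 1: sorting and merging.* Exchanging adjacent terms with $w_j>w_{j+1}$ preserves feasibility and the value of $s$. So assume $w_1\le\cdots\le w_N$.

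Suppose $w_2<1/(4n)$. Replace $w_1,w_2$ by the single term $w=1-(1-w_1)(1-w_2)<1/(2n)$. The new sequence is feasible and has the same $s$. For $\lambda=1+\sigma$, we have $\mathbb Ee^{-\lambda\xi_v}=(1-v)/(1+v\sigma)$, and hence

$$\mathbb Ee^{-\lambda\xi_w}-\mathbb Ee^{-\lambda(\xi_{w_1}+\xi_{w_2})}=\frac{(1-w)w_1w_2\,\lambda\sigma}{(1+w\sigma)(1+w_1\sigma)(1+w_2\sigma)}.$$

Apply Lemma 1, with $Z$ the sum of the other terms. Here $A=\sum_{l=0}^Nw_lE_l+wE$, which has a log-concave density. By Lemma 2 with $\beta=0$ and by (15), its mode is at most

$$w_0+\psi(n)-\psi(s)+w\le\mu_s+\frac1{2n}\le t_s.$$

So the merge does not decrease the left side of (10). After repeated sorting and merging, we may assume

$$w_1\le\cdots\le w_N,\qquad w_l\ge\frac1{4n}\quad(l\ge2). \tag{16}$$

*Step 2: replacing exponential variables by beta variables.* For $0\le j\le N$, let

$$V_j=G_{a_j}+\sum_{l>j}\xi_{w_l}.$$

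Then $V_0$ is the variable on the left of (10), and $V_N=G_s$. It suffices to prove $P(V_j>t)\ge P(V_{j-1}>t)$ for each $j$.

Fix $j$, and write $a=a_j$, $b=a_{j-1}$, $\theta=\theta_j$, $w=w_j$ and $Z=G_b+\sum_{l>j}\xi_{w_l}$. The product $B(a,\theta)B(b,n-b+1)$ of independent factors is distributed as $B(a,n-a+1)$. Thus, in distribution,

$$V_{j-1}=Z+\xi_w,\qquad V_j=Z-\log B(a,\theta).$$

If $\theta=1$, these have the same distribution. Otherwise, take $W$ and $W^*$ from Lemma 3. Expanding $(1-W)/(1+W\sigma)$ about $w=\mathbb EW$ gives

$$\mathbb Ee^{-\lambda\xi_W}-\mathbb Ee^{-\lambda\xi_w}=\lambda\sigma\,\mathbb E\frac{(W-w)^2}{(1+w\sigma)^2(1+W\sigma)}.$$

So (11) holds, and the variable in Lemma 1 is

$$A=\tilde G_b+\sum_{l>j}w_lE_l+wE+wE'+W^*E''.$$

Write $\tilde G_b=w_0E_0+Z'$, where $Z'=-\log B(b+1,n-b)$, and $Z'=0$ if $b=n$. This shows that $A$ has a smooth density.

The last term of $A$ has a nonincreasing density, and the sum of the other terms has a log-concave density. The convolution of a log-concave density with a unimodal one is unimodal [Ibragimov (1956)]. So $A$ is unimodal, with mode $x_0$, say. It remains to show that $x_0\le t_s$.

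*Step 3: the mean of $A$.* We have $\mathbb E\tilde G_b=\psi(n+2)-\psi(b+1)$. By (15) and then (14),

$$\begin{aligned}\mathbb EA-\mu_s&\le w_0-\frac1b-\{\psi(b)-\psi(a)\}+2w+\mathbb EW^*\\&\le w_0-\frac{1-\theta}b-\frac\theta a+(w+\mathbb EW^*).\end{aligned} \tag{17}$$

*Step 4: the mode of $A$.* Let

$$\beta=\min\Big\{w_0,\ \frac{w_0+2w}4,\ \max\Big(w,\frac{w_0}4\Big)\Big\}.$$

We check that the kernel of $A$ satisfies $Q\ge\beta q$, by considering the terms of $A$.

For $Z'$, the function $e^{u/w_0}q(u)$ is nondecreasing, so $Q\ge w_0q\ge\beta q$. For $w_lE_l$ with $l>j$, we have $Q=w_lq\ge\beta q$ by (16).

Four terms remain. For any exponential term $vE$,

$$Q(u)-\beta q(u)=(v-\beta)e^{-u/v}\ge(v-\beta)e^{-u/\beta}.$$

For the mixture $W^*E''$,

$$\beta q(u)-Q(u)=\int_0^\infty\eta(\kappa)e^{-\kappa u}\Big(\beta u-\frac u\kappa-\frac1{\kappa^2}\Big)d\kappa\le\int_{1/\beta}^\infty\beta ue^{-\kappa u}\,d\kappa=\beta e^{-u/\beta}.$$

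Hence $w_0E_0$, $wE$, $wE'$ and $W^*E''$ together contribute at least $(w_0+2w-4\beta)e^{-u/\beta}\ge0$ to $Q-\beta q$. Lemma 2 gives $x_0\le\mathbb EA-\beta$.

Combine this with (17) and the first bound in (12). Using $bw_0<1$ and $bw=\theta$, we get

$$a(x_0-\mu_s)\le\frac{2-\theta}3+\frac ab\{b(w_0-\beta)-(1-\theta)\}\le\frac{2-\theta}3+\frac ab\,d(\theta), \tag{18}$$

where

$$d(\theta)=\max\Big\{\frac\theta2-\frac14,\ \min\Big(0,\theta-\frac14\Big)\Big\}.$$

There are four cases.

- If $\theta\ge1/2$, the right side of (18) is at most $5/12+\theta/6\le7/12$.
- If $1/4\le\theta\le1/2$, it equals $(2-\theta)/3\le7/12$.
- If $\theta<1/4$ and $a/b\ge1/3$, it is at most $(2-\theta)/3+(\theta-1/4)/3=7/12$.
- If $\theta<1/4$ and $a/b<1/3$, then $w>2/3$ and $b<3/8$. So $\theta/a>2$ and $(1-\theta)/b>2$. Now (17) and the second bound in (12) give $x_0\le\mathbb EA<\mu_s$.

In every case, $x_0\le\mu_s+7/(12a)\le t_s$, because $a\ge s$. □

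PROOF OF THEOREM 1. Let $r>0$ and $s=nr$. We first prove that

$$P_p(\hat R\ge r)\le P(G_s>t)\qquad\text{whenever }t=-\log R\in[t_s,\infty). \tag{19}$$

By Theorem 2, it suffices to bound $P(T_y>t)$ for $y=x+e_i$ with $x\in D_r$. The exponential terms of $T_y$ that belong to component $i$ have rates $n_i,n_i-1,\dots,n_i-x_i$. Those that belong to a component $l\ne i$ have rates $n_l-j+1$, $1\le j\le x_l$. Lowering a rate increases the sum stochastically, so $T_y$ is stochastically at most

$$\frac{E_0}n+\sum_{l=1}^k\sum_{j=1}^{x_l}\frac{E_{lj}}{n_l-j}.$$

The $(l,j)$ term is $\xi_w$ with $w=1/(n_l-j+1)$. List these terms component by component, with $j$ increasing. Just before the $(l,j)$ term, the current value of $a$ in Definition 3 is at most $n(n_l-j+1)/n_l$. Its $\theta$ is therefore at most $n/n_l\le1$, and the sequence is feasible. The final value of $a$ is $s'=n\hat R(x)\ge s$. Since $t\ge t_s\ge t_{s'}$, Theorem 3 gives

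$$P(T_y>t)\le P(G_{s'}>t)\le P(G_s>t).$$

This proves (19).

Next, a random variable with a log-concave density exceeds its mean with probability at least $1/e$ [Grünbaum (1960); Lovász and Vempala (2007), Lemma 5.4]. This applies to $G_s$. Also, the density of $G_s$ multiplied by $e^{su}$ is nondecreasing in $u$. Hence

$$P(G_s>t_s)\ge e^{-s(t_s-\mu_s)}P(G_s>\mu_s)\ge e^{-19/12}\ge\alpha. \tag{20}$$

Suppose $0<R\le\ell(s)$. Then $P(G_s>-\log R)\le\alpha$, so $-\log R\ge t_s$ by (20). Thus $P_p(\hat R\ge r)\le\alpha$ by (19). This also holds when $R=0$. By (3), $L_S(r)\ge\ell(s)$.

For the upper bound, set $p_i=R$ for one component with $n_i=n$, and set the other $p_l$ equal to 1. Then $P_p(\hat R\ge r)=P(Bin(n,R)\ge\lceil s\rceil)$, which exceeds $\alpha$ when $R>\ell(\lceil s\rceil)$. So $L_S(r)\le\ell(\lceil s\rceil)$.

All three terms in (5) vanish at $r=0$, and (b) is proved. Interval (2) contains $[L_S(\hat R),1]$, which proves (a). □

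REMARK 4. The argument also gives $\ell(nr)\le L_C(r)$ for $\alpha\le e^{-19/12}$. At these levels, the interval in Corollary 1 is a subset of the Lindstrom–Madden interval.

**5. A generalization.** A system often contains several copies of one component type, with a single set of tests for that type. If type $i$ occurs $m_i\ge1$ times, put

$$R=\prod_ip_i^{m_i},\qquad\hat R=\prod_i\Big(1-\frac{X_i}{n_i}\Big)^{m_i},\qquad n=\min_i\frac{n_i}{m_i}.$$

Define $\ell$ as before, with this possibly nonintegral $n$.

THEOREM 4. *If $\alpha\le e^{-19/12}$, then $[\ell(n\hat R),1]$ satisfies (1) for all $k$, $n_i$ and $m_i$.*

PROOF. Apply Theorem 2 with $\rho_i(j)=(n_i-j)/m_i$ and $\tau_i=-m_i\log p_i$. As in the proof of Theorem 1, $T_y$ is stochastically at most $E_0/n$ plus exponential variables with rates $(n_l-j)/m_l$, $1\le j\le x_l$.

For the $(l,j)$ term, let $v=n_l-j+1\ge2$ and $w=1-(1-1/v)^{m_l}$. Bernoulli's inequality gives

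$$\frac w{1-w}\ge\frac{m_l}{v-1},\qquad w\le\frac{m_l}v.$$

By the first inequality, this term is stochastically at most $\xi_w$. By the second, its $\theta$ is at most $n(v/n_l)(m_l/v)\le1$. The sequence is thus feasible, and it ends at $n\hat R(x)$. So (19) holds. The remainder of the proof of the lower bound in (5), and of part (a), is unchanged. □

**6. Discussion.** We have shown that the Lindstrom–Madden interval has guaranteed coverage at the 80%, 90%, 95% and 99% levels, and at all higher ones, for every series system. It is the smallest interval under the maximum likelihood ordering at outcomes where $n\hat R$ is an integer. At other outcomes, (5) shows that it gives up less than one success relative to the smallest interval.

We have not found the exact level at which validity ends. Theorem 1 covers $\alpha\le0.205$, and Proposition 1 excludes all $\alpha>e^{-\tau_1}\approx0.479$, including the 50% level. The range in between remains open, and Corollary 1 supplies a valid interval there. We have also not treated upper limits for $R$, or systems with redundancy. Theorem 2 applies to lower sets in general, but the comparison in Section 4 uses the product form of $\hat R$.

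## REFERENCES

BOCK, M. E., DIACONIS, P., HUFFER, F. W. and PERLMAN, M. D. (1987). Inequalities for linear combinations of gamma random variables. *Canad. J. Statist.* **15** 387–395.

BUEHLER, R. J. (1957). Confidence intervals for the product of two binomial parameters. *J. Amer. Statist. Assoc.* **52** 482–493.

GRÜNBAUM, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.* **10** 1257–1261.

HARRIS, B. and SOMS, A. P. (1980). Bounds for optimal confidence limits for series systems. Technical Summary Report 2093, Mathematics Research Center, Univ. Wisconsin–Madison.

HARRIS, B. and SOMS, A. P. (1991). Theory and counterexamples for confidence limits on system reliability. *Statist. Probab. Lett.* **11** 411–417.

IBRAGIMOV, I. A. (1956). On the composition of unimodal distributions. *Theory Probab. Appl.* **1** 255–260.

LLOYD, D. K. and LIPOW, M. (1962). *Reliability: Management, Methods, and Mathematics.* Prentice-Hall, Englewood Cliffs, NJ.

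LOVÁSZ, L. and VEMPALA, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

SATO, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press, Cambridge.

STEUTEL, F. W. (1970). *Preservation of Infinite Divisibility under Mixing and Related Topics.* Mathematisch Centrum, Amsterdam.

SUDAKOV, R. S. (1974). On the question of interval estimation of the index of reliability of a sequential system. *Engrg. Cybernetics* **12** 55–63.

SZÉKELY, G. J. and BAKIROV, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. *Probab. Theory Related Fields* **126** 184–202.

VLASSIS, N. and THOMAS, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

WANG, W. (2010). On construction of the smallest one-sided confidence interval for the difference of two proportions. *Ann. Statist.* **38** 1227–1243.

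WINTERBOTTOM, A. (1974). Lower confidence limits for series system reliability from binomial subsystem data. *J. Amer. Statist. Assoc.* **69** 782–788.
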